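# Vortices and polynomials: extremality of the Adler–Moser families of equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Families of stationary and translating equilibria of $M$ point vortices with fixed, arbitrary real circulations are considered. It is proved that a stationary family of complex dimension $d$ requires $M\ge d^2-1$, and $M\ge d^2$ if $d$ is odd. The Adler–Moser polynomials attain this bound for every odd $d$, and the Loutsenko polynomials attain it for $d=2,4$. It follows that stationary equilibria of at most eight vortices are finite up to similarity. Translating equilibria of at most five vortices are also shown to be finite. Both thresholds are sharp. The Adler–Moser polynomials are shown to be the only family of maximal dimension among all polynomial solutions of the Tkachenko equation with given degrees. A sharp dimension bound is obtained for the generalized Tkachenko equation as well.

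## 1. Introduction

Equilibria of point vortices with circulations $\pm1$ are described by polynomial solutions of the Tkachenko equation. Solutions without multiple or common roots were classified by Burchnall and Chaundy [2]. They are pairs of consecutive Adler–Moser polynomials [3, 4], and they give $d$-dimensional families of equilibria of $d^2$ vortices. Demina and Kudryashov [1] showed that multiple roots encode vortices of other circulations. They obtained in this way polynomial solutions outside the Adler–Moser sequence, and solutions of non-triangular degree for the generalized equation that governs translating equilibria. Families with free parameters are also known for circulations $1,-2$ [5] and for further circulations [6, 7]; see the review [8].

Less is known about restrictions on such families. O'Neil [9] proved that stationary and translating equilibria are finite, up to symmetry, for almost all admissible circulations. Hampton and Moeckel [10] proved finiteness for four vortices with arbitrary circulations; see also [11]. Later work on five vortices [12] and on any number of vortices [13] mainly concerns rotating configurations. We know of no finiteness theorem for stationary equilibria that covers all circulations beyond four vortices.

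In this article we determine how large the non-uniqueness found in [1] can be. Let $\nu(d)$ be the least number of vortices for which some real circulations admit a stationary family of dimension at least $d$. We prove that
$$\nu(d)=d^2\quad(d\text{ odd}),\qquad \nu(2)=3,\qquad \nu(4)=15,$$
and that $\nu(d)$ is $d^2-1$ or $d^2$ for every other even $d$. We also show that the Adler–Moser polynomials are unique as a family of solutions of maximal dimension.

The proof follows a family until some vortices collide. Studying such degenerations is a familiar approach [10, 11], and conditions on clusters of vortices were examined in [14]. Orders of vanishing on a curve of solutions are used in [13]. Our averaging identity is a form of the balancing condition of tropical geometry [15], and cutting by hyperplanes in both the coordinates and their reciprocals is a device from [16]. The new ingredient is the use of these tools to force changes of sign in the circulation of a cluster, together with estimates of how many vortices such changes require.

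Section 2 is devoted to collisions. The bound for stationary equilibria is derived in section 3, and translating equilibria are treated in section 4. In section 5 we turn to polynomial solutions.

## 2. Collisions in equilibria of point vortices

Let vortices with nonzero real circulations $\Gamma_j$, $j\in I=\{1,\dots,M\}$, occupy distinct points $z_j\in\mathbb C$. The equilibrium conditions are
$$\sum_{l\ne j}\frac{\Gamma_l}{z_j-z_l}=\lambda,\qquad j\in I,\tag{1}$$
with $\lambda=0$ in the stationary case and $\lambda\neq0$ in the translating case.

For fixed $\Gamma_j$ and $\lambda$, the solutions form a locally closed algebraic subset of $\mathbb C^M$. We call its irreducible components *families*. Every family is invariant under translations and, if $\lambda=0$, under complex dilations. Dimensions are complex and include these parameters.

For numbers $f_j$ and a set $S\subset I$ we write $f(S)=\sum_{j\in S}f_j$. Multiplying (1) by $\Gamma_j$, or by $\Gamma_j(z_j-z_i)$ with $i\in S$, and summing over $j\in S$ gives
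$$\sum_{j\in S}\sum_{l\notin S}\frac{\Gamma_j\Gamma_l}{z_j-z_l}=\lambda\,\Gamma(S),\tag{2}$$
$$\sum_{j<l,\ j,l\in S}\Gamma_j\Gamma_l=\sum_{j\in S}\Gamma_j(z_j-z_i)\Big(\lambda-\sum_{l\notin S}\frac{\Gamma_l}{z_j-z_l}\Big).\tag{3}$$
Call a nonempty set $S$ *resonant* if the left side of (3) vanishes, that is, if
$$\Gamma(S)^2=\sum_{j\in S}\Gamma_j^2 .$$
Singletons are resonant, and so is $I$ when $\lambda=0$. For resonant sets $S\subsetneq S'$ we have $0<|\Gamma(S)|<|\Gamma(S')|$. We call a resonant set positive or negative according to the sign of $\Gamma(S)$.

Consider a sequence of solutions of (1), in which $\lambda$ may vary. By (3), a set $S$ is resonant whenever
$$\frac{\operatorname{diam}S}{\operatorname{dist}(S,I\setminus S)}\to0,\qquad \lambda\operatorname{diam}S\to0.\tag{4}$$

Suppose that $\lambda\to0$, that $z_j$ converges for $j\in J$, and that $z_j\to\infty$ for $j\notin J$. Each class of indices with a common finite limit is then resonant, so it has nonzero total circulation. By (2), the limit points with these total circulations are in stationary equilibrium. We call this a *merged system* on $J$. Every resonant set of a merged system, in particular $J$ itself, is resonant when regarded as a subset of $I$.

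For the rest of this section and in section 3 we take $\lambda=0$. After a change of all signs we may assume that $\sigma=\Gamma(I)>0$.

We need two inequalities. Let $S\subset S'$ be resonant sets of opposite signs, with $a=|\Gamma(S)|$ and $b=|\Gamma(S')|$. The circulations in $S'\setminus S$ have sum $\pm(a+b)$ and sum of squares $b^2-a^2$. The Cauchy–Schwarz inequality gives
$$|S'\setminus S|\ge\frac{b+a}{b-a},\tag{5}$$
with equality only if all these circulations are equal.

Next let $S$ be a negative resonant set, let $n=|I\setminus S|$, and let $\Gamma_{\max}=\max_j\Gamma_j>0$. Denote by $A$ and $-B$ the sums of the positive and of the negative circulations outside $S$. Put $x=A-B=\sigma-\Gamma(S)>\sigma$. Then
$$x(2\sigma-x)=\sum_{j\notin S}\Gamma_j^2\le\Gamma_{\max}A+B^2=\Gamma_{\max}x+B(\Gamma_{\max}+B).$$
If $A+\Gamma_{\max}<2\sigma$, then $\Gamma_{\max}+B<2\sigma-x<x$. The right side is then at most $x(\Gamma_{\max}+B)<x(2\sigma-x)$, which is impossible. Since $A\le n\Gamma_{\max}$, we obtain
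$$(n+1)\,\Gamma_{\max}\ge2\sigma.\tag{6}$$

Now suppose that there is a family of dimension at least $d\ge3$. We construct a list of resonant sets that samples the vortices evenly.

Fix any vortex $i$, put $z_i=0$, and factor out dilations. Choose an irreducible locally closed variety $U\subset\mathbb P^{M-2}$ of dimension $d-2$ consisting of equilibria. Its homogeneous coordinates $z_j$, $j\ne i$, are nonzero. Let $Y$ be the closure of $U$, and let $Y'$ be the closure of its image under $(z_j)\mapsto(1/z_j)$. Divide $Y$ and $Y'$ into strata according to the *support*, that is, the set of nonzero coordinates.

Points of these strata are limits of equilibria. There are only finitely many ways of merging vortices, and restoring dilations and translations adds two dimensions. This has two consequences.

* If a stratum of $Y'$ with support $J'$ has dimension at least $r$, then a merged system on $J'\cup\{i\}$ has a family of dimension at least $r+2$. Hence $|J'|+1\ge\nu(r+2)$.
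* If a stratum of $Y$ with support $J$ has dimension at least $r$, then a merged system on $I$, in which $I\setminus J$ is one vortex, has a family of dimension at least $r+2$.

Choose $\alpha\in\{0,1\}$ so that $\beta=d-3-\alpha\ge0$. Take generic linear subspaces $L$ and $L'$ of codimensions $\alpha$ and $\beta$. Then $L$ misses the strata of $Y$ of dimension less than $\alpha$, and $L'$ misses the strata of $Y'$ of dimension less than $\beta$.

The set $\{z\in U: z\in L,\ 1/z\in L'\}$ contains a curve. Indeed, both maps are embeddings of $U$, so we can choose the $d-3$ hyperplanes to cut $U$ transversally at a smooth point. All nearby choices also cut out a curve, and generic choices are among them.

Let $C$ be the compact Riemann surface of an irreducible curve in this set. Fix $l\ne i$, and let $o_j(x)$ be the order of the meromorphic function $z_j/z_l$ at $x\in C$. For every $x$ and every integer $c$ with $\min_j o_j(x)\le c<\max_j o_j(x)$, enter in the list the set
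$$S=\{i\}\cup\{j\ne i:\ o_j(x)>c\}.$$
Repetitions are kept. The list is finite, and it is nonempty because some ratio is nonconstant. Each entry satisfies $\{i\}\subsetneq S\subsetneq I$ and is resonant by (4).

The index $j\neq i$ is omitted from exactly $\max_s o_s(x)-o_j(x)$ of the entries arising at $x$. Since $\sum_x o_j(x)=0$, every $j\ne i$ is omitted from the same total number of entries.

Choose $S$ uniformly from the list, and write
$$R=I\setminus S,\qquad g=\Gamma(S),\qquad \gamma=\Gamma_i,\qquad I'=I\setminus\{i\}.$$
Every $j\in I'$ lies in $R$ with the same probability $p>0$. Thus, for any numbers $f_j$,
$$\mathbb E\,f(R)=p\,f(I').\tag{7}$$
Taking $f_j=\Gamma_j$ and $f_j=\Gamma_j^2$, and using resonance, we find for every constant $c$
$$\mathbb E\,[(\sigma-g)(c-g)]=p\,(\sigma-\gamma)(c-\gamma).\tag{8}$$
For $c=\gamma$ the right side vanishes. Since $|\gamma|<|g|<\sigma$, both signs of $g$ occur in the list.

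It remains to use the choice of $L$ and $L'$. The limit of $1/z$ at $x$ lies in $L'$, and its support $J'$ consists of the indices of maximal order. Every entry arising at $x$ contains $J'\cup\{i\}$, so it has at least $\nu(\beta+2)$ elements.

The limit of $z$ at $x$ lies in $L$, and its support $J$ consists of the indices of minimal order. Every entry arising at $x$ is contained in $I\setminus J$. If $\alpha=1$, the set $I\setminus J$ is one vortex of a merged system with a family of dimension at least three. Apply the construction with $\alpha=0$ to that system and that vortex. Since both signs occur, $I\setminus J$ lies in a negative resonant set. We have proved the following.

**Lemma 1.** *Suppose that there is a stationary family of dimension at least $d\ge3$, and let $i$ be any vortex. Then there is a list of resonant sets $\{i\}\subsetneq S\subsetneq I$ that satisfies (7) and (8) and has entries of both signs. It can be chosen so that*

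*(a) every entry has at least $\nu(d-1)$ elements;*

*or, if $d\ge4$, so that*

*(b) every entry has at least $\nu(d-2)$ elements and is contained in a negative resonant set.*

## 3. Dimension of families of stationary equilibria

Clearly $\nu(1)=1$. Two vortices cannot be at rest, while circulations $2,-1,2$ at the points $-1,0,1$ are in equilibrium. Hence $\nu(2)=3$.

From now on $i$ is a vortex of largest circulation, so that $\gamma=\Gamma_{\max}$.

Let $d=3$. By Lemma 1, $i$ lies in a resonant set $S$ with $\Gamma(S)=-u<0$. Put $n_1=|S|-1$ and $n_2=|I\setminus S|$. Inequality (5) gives
$$\frac u\gamma\ge\frac{n_1+1}{n_1-1},\qquad \frac\sigma u\ge\frac{n_2+1}{n_2-1}.$$
Together with (6) this yields $n_2-1\ge2u/\gamma\ge2+4/(n_1-1)$. Therefore
$$M=1+n_1+n_2\ge5+(n_1-1)+\frac4{n_1-1}\ge9 .$$
Equality forces $n_1=3$, $n_2=5$, $u=2\gamma$ and $\sigma=3\gamma$. By the equality case of (5), six circulations then equal $\gamma$ and three equal $-\gamma$.

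Now let $d\ge4$. Put $\varepsilon=1$ for odd $d$ and $\varepsilon=0$ for even $d$. We show by induction that $\nu(d)\ge d^2-1+\varepsilon$. The induction hypothesis gives
$$\nu(d-1)\ge(d-1)^2-\varepsilon,\qquad \nu(d-2)\ge(d-2)^2-1+\varepsilon .$$
Suppose that a family of dimension at least $d$ exists with $M\le M_0=d^2-2+\varepsilon$. The idea is that the complements of positive entries are too small to contain two changes of sign unless their vortices are stronger than average. We then show that the negative entries cannot compensate for this in (7).

*Normalization.* Set $k=d-\frac54$, and rescale the circulations so that
$$\sigma=(k+\tfrac12)^2 .$$
Put $g_0=(k-\frac12)^2$.

A negative entry of list (a) omits at most $2d-3+2\varepsilon$ vortices. By (6), $\gamma\ge\sigma/(k+\frac14+\varepsilon)$. Hence
$$\gamma>\gamma_0:=k+\tfrac34-\varepsilon\ge\tfrac72.\tag{9}$$

From here on we use list (b). If $M<M_0$, adjoin to $I$ a further $M_0-M$ indices of circulation zero. Place each of them in $R$ independently with probability $p$, and otherwise in $S$. Relations (5), (7) and (8) remain valid. Now $|I|=M_0$ and
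$$|R|\le M_0-\nu(d-2)\le4d-5=4k.\tag{10}$$

Introduce the numbers
$$e_j=k-\left|\Gamma_j-\tfrac12\right|,\qquad q_j=k^2-\left(\Gamma_j-\tfrac12\right)^2=2ke_j-e_j^2 .$$
By resonance,
$$q(R)=(k^2-\tfrac14)|R|-\sigma(\sigma-1)+g(g-1).$$
Since $4k(k^2-\frac14)=\sigma(\sigma-1)-g_0(g_0-1)$, inequality (10) gives
$$q(R)\le(g-g_0)(g+g_0-1).\tag{11}$$
Similarly, $\sigma(\sigma-1)=(k^2-\frac14)(k+\frac12)(k+\frac32)$ and (9) give
$$q(I')>q_0:=(k^2-\tfrac14)\left(\tfrac k2-\tfrac{19}{16}+\varepsilon\right)+(k+\tfrac14-\varepsilon)^2-k^2>0.\tag{12}$$
The positivity of $q_0$ can be read from the values and formulas in the last step below.

*Positive entries.* Let $g>0$, and let $S'\supset S$ be a resonant set with $\Gamma(S')=-u<0$. Split $R$ into $T_1=S'\setminus S$ and $T_2=I\setminus S'$, of sizes $n_1$ and $n_2$. The function $\ln\frac{x-1}{x+1}$ is increasing and concave for $x>1$. Thus (5) and (10) give
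$$\frac g\sigma\le\frac{n_1-1}{n_1+1}\cdot\frac{n_2-1}{n_2+1}\le\Big(\frac{2k-1}{2k+1}\Big)^2 .$$
Consequently $\gamma<g\le g_0$. Positive entries exist, so in particular $\gamma<g_0$.

We use $|\Gamma_j-\frac12|\ge\frac12-\Gamma_j$ on $T_1$ and $|\Gamma_j-\frac12|\ge\Gamma_j-\frac12$ on $T_2$. Since $\Gamma(T_1)=-u-g$ and $\Gamma(T_2)=\sigma+u$,
$$e(R)\le(k+\tfrac12)|R|-\sigma-g-(n_1+2u).$$
By (5),
$$n_1+2u\ge1+2g+\frac{2g}{u-g}+2(u-g)\ge1+2g+4\sqrt g .$$
Substituting this and (10), we obtain
$$e(R)\le3(g_0-g)+4(\sqrt{g_0}-\sqrt g)\le4(g_0-g).$$
The last step uses $\sqrt{g_0}+\sqrt g>\frac94+\sqrt{7/2}>4$. Also $g+g_0-1>k^2-\varepsilon$ by (9), so (11) gives
$$q(R)\le-(k^2-\varepsilon)(g_0-g).$$

Define
$$\theta=\frac{k^2-\varepsilon}{k^2-\varepsilon+8k},\qquad f_j=q_j+\theta e_j^2=(1-\theta)q_j+2k\theta e_j .$$
The last two estimates show that
$$f(R)\le0\quad\text{for every positive entry.}\tag{13}$$

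*Negative entries.* Put
$$w=\frac{(\sigma-g)(g_0-g)}{(\sigma-\gamma)(g_0-\gamma)} .$$
By (8), $\mathbb E\,w=p$. Then (7) gives
$$\mathbb E\,[f(R)-w\,f(I')]=0 .$$
For positive entries $w\ge0$, and $f(I')>0$ by (12). By (13), the expression in brackets is nonpositive for all positive entries. Negative entries occur with positive probability, so one of them satisfies $f(R)\ge w\,f(I')$.

Fix such an entry. Here $w>1$, because $g<\gamma$. Since $R\subset I'$, we have $f(I')>q_0+\theta\sum_{j\in R}e_j^2$. It follows that
$$wq_0<q(R)-\theta(w-1)\sum_{j\in R}e_j^2=\sum_{j\in R}\Big(2ke_j-[1+\theta(w-1)]e_j^2\Big)\le\frac{4k^3}{1+\theta(w-1)}.\tag{14}$$
In the last step we maximized each term in $e_j$ and used (10).

In particular $q(R)>0$, so (11) forces $g<1-g_0$. Together with (9) this gives
$$w>w_0:=\frac{(\sigma+g_0-1)(2g_0-1)}{(\sigma-\gamma_0)(g_0-\gamma_0)}=\frac{4(k^2-\frac14)(k^2-k-\frac14)}{(k^2-\frac12+\varepsilon)(k^2-2k-\frac12+\varepsilon)} .$$
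Therefore (14) implies
$$\Pi:=q_0\,w_0\,[1+\theta(w_0-1)]<4k^3.\tag{15}$$

*Inequality (15) is false.* For $d=4,5,6$, substitution gives the following bounds.

| $d$ | $k$ | $q_0>$ | $w_0>$ | $\theta>$ | $\Pi>$ | $4k^3<$ |
|---|---|---|---|---|---|---|
| 4 | 11/4 | 2.8 | 12 | 0.25 | 126 | 84 |
| 5 | 15/4 | 18.2 | 5.4 | 0.30 | 228 | 211 |
| 6 | 19/4 | 28.9 | 5.6 | 0.37 | 437 | 429 |

For even $d\ge8$ we have $k\ge\frac{27}4$ and
$$q_0=\frac{k(k-2)(8k-3)}{16}+\frac{23}{64},\qquad \theta=\frac k{k+8},\qquad w_0\ge\frac{4(k-1)}{k-2}.$$
The bound on $w_0$ follows from $(k-2)(k^2-k-\frac14)-(k-1)(k^2-2k-\frac12)=k/4$. Hence
$$\Pi-4k^3\ge\frac{k\,[\,k^3(4k-27)+24k^2+47k-12\,]}{(k+8)(k-2)}>0 .$$

For odd $d\ge7$ we have $k\ge\frac{23}4$ and
$$q_0=\left(\tfrac k2-\tfrac3{16}\right)\left(k^2-\tfrac{13}4\right)>0.42\,k^3,\qquad \theta\ge\frac k{k+9},\qquad w_0\ge4+\frac4k .$$
The first estimate holds because $q_0/k^3$ is increasing and exceeds $0.42$ at $k=\frac{23}4$. The other two reduce to $k^2\ge9$ and to $\frac12k^3+\frac14k^2+\frac{13}{16}k\ge\frac14$. Thus
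$$\theta(w_0-1)\ge\frac{3k+4}{k+9}>1.44,\qquad \Pi>0.42\cdot4\cdot2.44\,k^3>4k^3 .$$
This contradiction completes the induction.

The matching examples are known. The equilibria of $d(d+1)/2$ vortices of circulation $1$ and $d(d-1)/2$ vortices of circulation $-1$ form the $d$-dimensional Adler–Moser family [2, 3, 8]. Hence $\nu(d)\le d^2$.

For $d=4$ there is a smaller example, given by the Loutsenko polynomials [5, 1]
$$F=z^8+\tfrac{28}5tz^6+14t^2z^4+28t^3z^2+sz-7t^4,$$
$$G=z^7+7tz^5+35t^2z^3-35t^3z-\tfrac52s+r(z^2+t).$$
They satisfy $F''G-4F'G'+4FG''=0$. For $t=r=0$ and $s\ne0$ they have no multiple or common roots, so the same holds for generic parameters. Place vortices of circulation $1$ at the roots of $F$ and of circulation $-2$ at the roots of $G$. The parameters $t,s,r$ and translations then give a four-dimensional family of 15 vortices.

Finally, for $M\ge2$ a two-dimensional stationary family is a single orbit of the group $z\mapsto az+b$, and the number of families is finite. We arrive at the main result.

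**Theorem 1.** *For arbitrary nonzero real circulations, a $d$-dimensional family of stationary equilibria of $M$ vortices satisfies*
$$M\ge d^2\quad(d\text{ odd}),\qquad M\ge d^2-1\quad(d\text{ even}).$$
*Equality is attained for every odd $d$ and for $d=2,4$. In particular, for $M\le8$ there are finitely many stationary equilibria up to similarity. For $M=9$ there are infinitely many if and only if the circulations, suitably ordered, are proportional to $(1,1,1,1,1,1,-1,-1,-1)$.*

## 4. Dimension of families of translating equilibria

Fix $\lambda\ne0$. Relation (2) with $S=I$ gives $\Gamma(I)=0$. We first reduce a translating family of dimension $d$ to a stationary one.

Consider the members of the family with all $z_j\ne0$. The closure in $\mathbb P^M$ of the set of points $(1:1/z_1:\dots:1/z_M)$ has dimension $d$. It meets the hyperplane where the first coordinate vanishes in dimension at least $d-1$. Hence some stratum of this intersection, with support $J\subset I$, has dimension at least $d-1$.

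Each point of this stratum is a limit of points $(\delta:\delta/z_1:\dots:\delta/z_M)$ with $\delta\to0$. The positions $z_j/\delta$ solve (1) with $\lambda\delta$ in place of $\lambda$. They converge for $j\in J$ and tend to infinity otherwise. Restoring dilations, we see that a merged system on $J$ has a stationary family of dimension at least $d$. Since $J$ is resonant, $\Gamma(J)\ne0$ and so $J\ne I$. Therefore
$$M\ge\nu(d)+1\ge d^2.\tag{16}$$

For $d=2$ this can be improved. Choose $i$ with $|\Gamma_i|$ maximal, and assume $\gamma=\Gamma_i>0$ after changing all signs if necessary. If $d\ge2$, the family contains a curve on which $z_i=0$. Let $o_j(x)$ be the order of $z_j$ at a point $x$ of its compact Riemann surface, and put
$$S_c(x)=\{i\}\cup\{j\ne i:\ o_j(x)>c\}.$$
For $c\ge0$ this set is resonant by (4). For $c<0$ its distance from the other vortices tends to infinity, so (2) gives $\Gamma(I\setminus S_c(x))=0$. We have
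$$o_j=\#\{c\ge0:o_j>c\}-\#\{c<0:o_j\le c\}.$$
Consequently
$$0=\sum_x\sum_{j\ne i}\Gamma_j\,o_j(x)=\sum_x\sum_{c\ge0}\big(\Gamma(S_c(x))-\gamma\big).$$

Some $z_j$ is nonconstant and so has a zero. Thus some term on the right is nonzero, and therefore some term is negative. The corresponding resonant set properly contains $\{i\}$, so its circulation is less than $-\gamma$.

It follows that the negative circulations sum to less than $-2\gamma$. Since $\Gamma(I)=0$, the positive ones sum to more than $2\gamma$. No circulation exceeds $\gamma$ in absolute value, so there are at least three of each sign, and $M\ge6$.

Six vortices suffice, as is well known [8, 17]. For $\lambda=1$ and $c\ne0,1$, place circulation $1$ at the roots of $(z+1)^3+c-1$ and circulation $-1$ at the roots of $z^3+c$. These polynomials satisfy equation (17) below.

**Theorem 2.** *For arbitrary nonzero real circulations and fixed $\lambda\ne0$, every family of translating equilibria of $M$ vortices has dimension at most $\sqrt M$. For $M\le5$ there are finitely many such equilibria up to translation. For $M=6$ there can be infinitely many.*

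## 5. Polynomial solutions of the Tkachenko equation and of its generalization

Consider monic polynomials $P,Q$ satisfying
$$P''Q-2P'Q'+PQ''-2\lambda(P'Q-PQ')=0.\tag{17}$$
For $\lambda=0$ this is the Tkachenko equation, and for $\lambda\ne0$ it is the generalized equation.

We recall the correspondence of [1]. With $W=(\ln(P/Q))'$, equation (17) reads
$$(\ln PQ)''+W^2-2\lambda W=0 .$$
At a root $z_j$ of $PQ$, with multiplicities $a$ in $P$ and $b$ in $Q$, the double pole gives $(a-b)^2=a+b$. The simple poles then give (1) with $\Gamma_j=a-b\neq0$. Thus the solutions are exactly
$$P=\prod_j(z-z_j)^{\Gamma_j(\Gamma_j+1)/2},\qquad Q=\prod_j(z-z_j)^{\Gamma_j(\Gamma_j-1)/2},$$
where the $z_j$ form an equilibrium with nonzero integer circulations. For given degrees only finitely many sets of circulations occur. The map from positions to polynomials has finite fibres, so it preserves dimensions.

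We claim that every stationary family with integer circulations has dimension
$$d\le|\Gamma(I)|+1-\max_j|\Gamma_j|.\tag{18}$$
This is clear for $M=1$. For $M\ge2$, choose $i$ with $|\Gamma_i|$ maximal and any $j\ne i$. The closure of the part of the family with $z_i=0$ is a cone of dimension $d-1$. It meets the hyperplane $z_j=0$ in dimension at least $d-2$.

Restoring translations, we obtain a merged system on $I$ with a family of dimension at least $d-1$. It has fewer vortices, integer circulations, and the same total circulation. Its vortex containing $i$ and $j$ has circulation at least $|\Gamma_i|+1$ in absolute value. Induction on $M$ proves (18).

Let $\lambda=0$. After interchanging $P$ and $Q$ if necessary, a nonconstant solution has $m=\Gamma(I)\ge1$, and its degrees are $m(m+1)/2$ and $m(m-1)/2$. By the theorem of Burchnall and Chaundy [2, 8], a solution without multiple or common roots is a pair of consecutive Adler–Moser polynomials. Every other solution therefore has some $|\Gamma_j|\ge2$, and (18) applies.

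**Theorem 3.** *Among the monic solutions of the Tkachenko equation of degrees $m(m+1)/2$ and $m(m-1)/2$, the Adler–Moser pairs form a set of dimension $m$. All remaining solutions together form a set of dimension at most $m-1$. More precisely, the solutions with a root whose multiplicities in $P$ and $Q$ differ by at least $\kappa$ form a set of dimension at most $m+1-\kappa$.*

The value $m-1$ does occur. With $F$ as in section 3, the solutions $P=(z^2+t)F$, $Q=(z^2+t)^3$ found in [1] have $m=4$. They depend on $t$, $s$ and a translation.

Now let $\lambda\ne0$. Then $P$ and $Q$ have a common degree $n$, and $\sum_j\Gamma_j^2=2n$. For a family of dimension $d\ge1$, take the resonant set $J$ constructed in section 4. Applying (18) to its merged system gives $|\Gamma(J)|\ge d$. The circulations outside $J$ are integers with sum $-\Gamma(J)$, so
$$2n=\Gamma(J)^2+\sum_{j\notin J}\Gamma_j^2\ge\Gamma(J)^2+|\Gamma(J)|\ge d(d+1).$$

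If equality holds, all circulations outside $J$ are $\pm1$, and by (18) so are all circulations of the merged system. A resonant set with more than one element has circulation at least $2$ in absolute value. Hence no vortices were merged, and every $\Gamma_j$ is $\pm1$.

**Theorem 4.** *A $d$-dimensional family of monic solutions of degree $n$ of the generalized Tkachenko equation satisfies $n\ge d(d+1)/2$. If equality holds, its generic member has no multiple or common roots.*

The known solutions formed by the Adler–Moser and modified Adler–Moser polynomials of degree $d(d+1)/2$ depend on $d$ parameters [8, 17]. Thus Theorem 4 is sharp for every $d$. These solutions describe $M=d(d+1)$ vortices, and $d=\lfloor\sqrt M\rfloor$. The bound of Theorem 2 is therefore attained, after taking the integer part, for infinitely many $M$.

## 6. Conclusion

We have bounded the dimension of every family of stationary or translating vortex equilibria, with no restriction on the real circulations. The first continuum of distinct shapes appears with nine vortices in the stationary case and with six in the translating case. Although the Tkachenko equation has many polynomial solutions, the Adler–Moser polynomials form its only family of maximal dimension in each degree.

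For even $d\ge6$ we have not decided whether $\nu(d)$ equals $d^2-1$ or $d^2$. The induction of section 3 works with $\varepsilon=1$ for any $d\ge7$ such that $\nu(d-2)=(d-2)^2$. Hence excluding a six-dimensional family of 35 vortices would give $\nu(d)=d^2$ for all $d\ge5$.
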